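\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\wn}[1]{\|#1\|_{L^1_kL^2}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Exact decay law in the grazing limit]{The exact decay law of the non-cutoff Boltzmann equation in the grazing limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

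\begin{abstract}
For $-2\le\gamma<-2s$ the linearized Landau operator has a spectral gap and the linearized Boltzmann operator without cutoff has none. Duan, He, Yang and Zhou proved an upper bound for solutions near a Maxwellian which changes from exponential to sub-exponential at a time depending on the grazing parameter $\ep$. We determine the exact law of this transition. We obtain: (i) decay estimates for the nonlinear equation, uniform in $\ep$, for all weights $e^{q\br v^\vartheta}$ with $q>0$, $0<\vartheta\le2$, and for all polynomial weights; (ii) matching lower bounds, so that the exponents, the constants in the exponents and the transition time are sharp; (iii) the logarithmic asymptotics of the spectral projections of the Boltzmann operator throughout the Landau gap. For Gaussian weights the sharp constant is given by a tunnelling integral and saturates at $q=1/4$. The linear results hold for all $0<s<1$, and the nonlinear ones for $\gamma+2s>-3/2$.
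\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
When collisions become grazing, the Boltzmann equation turns into the Landau equation. For moderately soft potentials this limit creates a spectral gap. A Boltzmann solution therefore relaxes exponentially for a long time, and more slowly afterwards. This paper computes both rates and the time of the change, and describes the part of the spectrum that is responsible for it.

\subsection{The equations near a Maxwellian}
We consider $\partial_tF+v\cdot\nabla_xF=Q^\ep(F,F)$ on $\mathbb T^3\times\R^3$, $\mathbb T^3=[-\pi,\pi]^3$, where
\begin{gather*}
Q^\ep(G,F)=\int B^\ep\,(G_*'F'-G_*F)\,d\sigma dv_*,\qquad
v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma,\\
B^\ep=(1-s)\ep^{2s-2}|v-v_*|^\gamma\sin^{-2-2s}(\theta/2)\,\one_{\sin(\theta/2)\le\ep},\qquad \cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
\end{gather*}
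This is the kernel of \cite{DHYZ}. Throughout the paper,
\[
0<s<1,\qquad -2\le\gamma<-2s,\qquad a:=|\gamma+2s|,\qquad R_\ep:=\ep^{-2(1-s)/a}.
\]
With $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu+\mu^{1/2}f$, the equation reads
\begin{equation}\label{BE}
\partial_tf+v\cdot\nabla_xf+\cL f=\Gamma(f,f),\qquad f|_{t=0}=f_0 .
\end{equation}
Here $\Gamma(g,h)=\mu^{-1/2}Q^\ep(\mu^{1/2}g,\mu^{1/2}h)$ and $\cL=\cL^\ep=\cL_1+\cL_2$, with $\cL_1f=-\Gamma(\mu^{1/2},f)$ and $\cL_2f=-\Gamma(f,\mu^{1/2})$. As $\ep\to0$, $\cL^\ep$ tends to the linearized Landau operator $\cL^L$ with matrix $\pi|u|^{\gamma}(|u|^2I_3-u\otimes u)$. Both operators are self-adjoint and non-negative, and both vanish on $\ker=\mathrm{span}\{1,v_j,|v|^2\}\mu^{1/2}$. Let $\PP$ be the orthogonal projection onto $\ker$.

We write $\|\cdot\|$ for the norm of $L^2(\R^3)$, and $\wn f=\sum_{k\in\mathbb Z^3}\|\hat f(k)\|$, where $\hat f(k)$ are the Fourier coefficients in $x$. All initial data are assumed to satisfy $\PP\hat f_0(0)=0$.

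\subsubsection{Earlier work on decay for soft potentials}
Caflisch \cite{Caf} introduced the idea of trading velocity weights for time decay. Strain and Guo \cite{SG} carried it out with weights up to Gaussian ones, for the cutoff Boltzmann equation and for the Landau equation. Without cutoff, Gressman and Strain \cite{GS} obtained polynomial decay. Duan, Liu, Sakamoto and Strain \cite{DLSS} obtained the rate $\exp(-\lambda t^{1/(1+a)})$ in $L^1_kL^2$, using the weight $e^{q\br v}$, for $\gamma+2s>-3/2$.

Cao, He and Ji \cite{CHJ} studied perturbations $F=\mu+f$ for a fixed kernel. They obtained the optimal power of $t$ for polynomial tails, and stretched exponential upper bounds for tails $e^{-c\br v^\beta}$, $\beta<2$. These tails are heavier than the ones considered here.

\subsubsection{Earlier work on the transition}
The closest result is Theorem 1.3 of Duan, He, Yang and Zhou \cite{DHYZ}. It assumes that $s>1/2$, that $\wn{e^{q\br v}f_0}$ is small, and that $\lambda<q/2$ is sufficiently small. It then gives
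\begin{equation}\label{old}
\wn{f(t)}\lesssim\exp\Big(-\lambda\min\big\{t,(\ep^{2s-2}t)^{\frac1{1+a}}\big\}\Big)\wn{e^{q\br v}f_0}.
\end{equation}
No lower bound is proved there. A toy model in \cite{DHYZ} suggests the exponent $\vartheta/(\vartheta+a)$ for the weight $e^{q\br v^\vartheta}$, $\vartheta\le2$, but the proof covers only $\vartheta=1$. The remarks after that theorem pose two problems. The first is to find the transition for polynomial weights. The second is to explain the formation of the gap by spectral theory.

A transition in a different limit, from cutoff to non-cutoff kernels, is studied in \cite{HZ}. The later paper \cite{YZ} treats another grazing scaling and does not consider time decay.

\subsection{Setting of the problem}
The answer is expressed through the following objects.

\smallskip\noindent$\bullet$ {\bf Weights.} The weight $w$ is either \emph{exponential}, $w=e^{q\br v^\vartheta}$ with $q>0$ and $0<\vartheta\le2$, or \emph{polynomial}, $w=\br v^l$ with $l>0$.

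\smallskip\noindent$\bullet$ {\bf The Landau gaps.} Let $\Sigma_k$ be the set of eigenvalues of $\cL^L+ik\cdot v$ in the form domain of $\cL^L$. For $k=0$ we restrict the operator to $\ker^\perp$. Put $\lambda_\infty=\infty$ if $\gamma>-2$, and $\lambda_\infty=\pi/2$ if $\gamma=-2$; this is where the essential spectrum of $\cL^L$ begins. The spectral gaps of the homogeneous problem and of the problem on the torus are
\[
\lambda_{\rm h}=\min\{\lambda_\infty,\inf\Sigma_0\},\qquad
\lambda_*=\min\{\lambda_\infty,\inf_k\inf\re\Sigma_k\}.
\]
One has $0<\lambda_*\le\lambda_{\rm h}<\infty$, see Lemma \ref{landau}.

\smallskip\noindent$\bullet$ {\bf The rate function.} For $m\in(0,\infty]$, $y>0$ and $|p|<1/2$, let
\[
H_m(y,p)=8\pi(1-s)(2y)^{\gamma/2}\int_0^m\big(1-e^{-(1-4p^2)y\tau^2/4}\big)\tau^{-1-2s}d\tau .
\]
Put $H=H_\infty$ if $\gamma>-2$, and $H=H_1$ if $\gamma=-2$. Let $Y(\lambda,p)=\sup\{y:H(y,p)\ge\lambda\}$, with $\sup\emptyset=0$. For an exponential weight define
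\[
I(\lambda)=q\,(2Y(\lambda,0))^{\vartheta/2}\quad(\vartheta<2),\qquad
I(\lambda)=\int_0^{\min\{2q,1/2\}}Y(\lambda,p)\,dp\quad(\vartheta=2),
\]
and
\begin{equation}\label{A}
A_\ep(t)=\min\Big\{\lambda_*t,\ \inf_{0<\lambda<\lambda_*}\big(\lambda t+R_\ep^\vartheta I(\lambda)\big)\Big\}.
\end{equation}
For $\gamma>-2$ everything is explicit. We have $H=c_s(1-4p^2)^s(2y)^{-a/2}$, where $c_s=4\pi\,\Gamma_{\rm Euler}(2-s)/(s8^s)$. Hence $I(\lambda)=\bar q\,(c_s/\lambda)^{\vartheta/a}$, where
\begin{equation}\label{qbar}
\bar q=q\quad(\vartheta<2),\qquad \bar q=\int_0^{\min\{q,1/4\}}(1-16r^2)^{2s/a}dr\quad(\vartheta=2).
\end{equation}
Minimizing in $\lambda$ gives
\begin{equation}\label{Aexp}
A_\ep(t)=\min\big\{\lambda_*t,\ K(\ep^{2s-2}t)^\kappa\big\},\quad
\kappa=\frac\vartheta{\vartheta+a},\quad
K=\Big(\frac{c_s}\kappa\Big)^\kappa\Big(\frac{\bar q}{1-\kappa}\Big)^{1-\kappa}.
\end{equation}
The two regimes meet at $T_\ep=(K/\lambda_*)^{1+\vartheta/a}\ep^{-2(1-s)\vartheta/a}$.

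\subsection{Main results}
The first theorem gives the upper bounds for the nonlinear equation.

\begin{thm}[Transition of the decay]\label{main}
Assume $\gamma+2s>-3/2$. There are $\ep_0,\delta_0>0$ with the following property. Let $\ep\le\ep_0$, $\mu+\mu^{1/2}f_0\ge0$ and $\wn{f_0}\le\delta_0$. Then \eqref{BE} has a global solution $f^\ep$ with $\mu+\mu^{1/2}f^\ep\ge0$. It is unique among solutions that are small in the norm \eqref{X}. Moreover, for every weight $w$ and every $\eta\in(0,1)$ there is $\ep_1>0$ such that the following holds for $\ep\le\ep_1$ and all $t\ge0$.
\begin{enumerate}
\item {\bf (Stretched exponential weights)} If $\vartheta<2$ and $\wn{wf_0}\le M<\infty$, then, with $C=C(\eta,w,M)$,
\begin{equation}\label{up}
\wn{f^\ep(t)}\le Ce^{-(1-\eta)A_\ep(t)}\wn{wf_0}.
\end{equation}
\item {\bf (Gaussian weights)} If $\vartheta=2$ and $\wn{wf_0}\le\delta_1(\eta,q)$, then \eqref{up} holds with $C=C(\eta,q)$.
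\item {\bf (Polynomial weights)} If $w=\br v^l$ and $\wn{wf_0}\le M<\infty$, then, with $C=C(\eta,l,M)$,
\begin{equation}\label{uppoly}
\wn{f^\ep(t)}\le C\Big(e^{-(1-\eta)\lambda_*t}+\big(\ep^{2s-2}(1+t)\big)^{-l/a}\Big)\wn{wf_0}.
\end{equation}
\end{enumerate}
\end{thm}

The second theorem shows that these rates are exact. Let $\cN_\ep(t)$ be the supremum of $\wn{f(t)}/\wn{wf_0}$ over complex solutions of the linearized equation, that is, of \eqref{BE} without $\Gamma$.

\begin{thm}[Optimality]\label{opt}
\begin{enumerate}
\item {\bf (Linearized equation, all $0<s<1$)} For every weight and every $\eta\in(0,1)$ there are $c,C,\ep_1>0$ such that, for $\ep\le\ep_1$ and all $t\ge0$,
\[
c\,e^{-(1+\eta)A_\ep(t)}\le\cN_\ep(t)\le C e^{-(1-\eta)A_\ep(t)}
\]
if $w$ is exponential. If $w=\br v^l$ and $\Theta=(\ep^{2s-2}(1+t))^{-l/a}$, then
\[
c\,(e^{-(1+\eta)\lambda_*t}+\Theta)\le\cN_\ep(t)\le C(e^{-(1-\eta)\lambda_*t}+\Theta).
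\]
\item {\bf (Nonlinear equation)} Let $\gamma+2s>-3/2$, and fix $\ep\le\ep_0$ and $t$. If $\wn{f^\ep(t)}\le N\wn{wf_0}$ for all data of Theorem \ref{main} with $\wn{wf_0}$ small enough, then $N\ge\cN_\ep(t)/2$.
\item {\bf (Individual solutions)} Let $f_0$ be as in Theorem \ref{main}(1), and suppose that $\int f_0\,dx\ge e^{-(q+o(1))|v|^\vartheta}$ as $|v|\to\infty$. Then, for each $\bar\lambda<\lambda_*$,
\[
\lim_{\ep\to0}\frac{-\log\wn{f^\ep(t)}}{A_\ep(t)}=1\quad\text{uniformly on }\{t>0:A_\ep(t)\le\bar\lambda t\}.
\]
For $\gamma>-2$ these sets are the half-lines $t\ge(1+\delta)T_\ep$, $\delta>0$.
\end{enumerate}
\end{thm}

\begin{rmk}
Already for $\vartheta=1$, Theorem \ref{main} improves \eqref{old} in three ways. The small constant $\lambda$ is replaced by the exact constants $\lambda_*$ and $K$. The weighted norm need not be small. The condition $s>1/2$ is relaxed to $\gamma+2s>-3/2$, which is automatic for $s\ge1/4$.

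Gaussian weights improve the exponents as well. For the inverse power law with $s=2/3$ and $\gamma=-5/3$, the exponent $3/4$ becomes $6/7$, and the exponential regime lasts until $t\sim\ep^{-4}$ instead of $\ep^{-2}$.
\end{rmk}

\begin{rmk}
Estimate \eqref{uppoly} and its converse solve the first problem of \cite{DHYZ}. For polynomial weights the transition time is only logarithmic, namely $\frac{2(1-s)l}{a\lambda_*}\log\frac1\ep$ to leading order.
\end{rmk}

\begin{rmk}
A pure damping model would give $\bar q=q$. By \eqref{qbar} this is wrong for $\vartheta=2$, where $\bar q<q$. Moreover, the rate stops improving at $q=1/4$, which is the weight $\mu^{-1/2}$.
\end{rmk}

The third theorem concerns the second problem. For $\lambda>0$ put
\[
\cM_\ep(\lambda)=\sup\big\{\|\one_{[0,\lambda]}(\cL^\ep)f\|:\ \PP f=0,\ \|wf\|\le1\big\}.
\]
The corresponding quantity for $\cL^L$ vanishes when $\lambda<\lambda_{\rm h}$.

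\begin{thm}[Formation of the gap]\label{spec}
Let $0<s<1$ and $0<\bar\lambda<\lambda_{\rm h}$. Uniformly for $0<\lambda\le\bar\lambda$, as $\ep\to0$,
\[
\log\cM_\ep(\lambda)=-(1+o(1))R_\ep^\vartheta I(\lambda)\quad\text{if $w$ is exponential},
\]
and $\cM_\ep(\lambda)\sim(\ep^{2-2s}\lambda)^{l/a}$, up to constant factors, if $w=\br v^l$.
\end{thm}

\begin{rmk}
The function $I$ is strictly decreasing on $(0,\lambda_{\rm h})$. So every subinterval of the Landau gap meets the spectrum of $\cL^\ep$ once $\ep$ is small. The gap is thus not formed by the spectrum moving away. It is formed by the spectral subspaces escaping to velocities of size $R_\ep$, and Theorem \ref{spec} measures what they leave behind.
\end{rmk}

\begin{rmk}
The nonlinear statements leave out the corner $\gamma+2s\le-3/2$. The $L^1_kL^2$ theory of \cite{DLSS} excludes it even for a fixed kernel. For $\vartheta=2$ we prove that the estimate is optimal, but we give no lower bound for an individual solution. The constants $C$ and $\ep_1$ come from a compactness argument and are not explicit.
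\end{rmk}

\subsection{Strategy of proof}
The only result that we import from \cite{DHYZ} is the coercivity estimate \eqref{coer}. The proof has four steps.

\smallskip\noindent$\bullet$ {\bf Step 1: The effective potential.} Let $E=|v|^2/2$. Conjugating $\cL_1$ by $e^{\Phi(E)}$ produces, at large velocities, a potential which we compute asymptotically. At the scale $|v|\sim R_\ep$ it equals $H(E/R_\ep^2,\Phi_E)$. Bounded velocities are controlled by compactness, and this is where $\lambda_*$ enters.

\smallskip\noindent$\bullet$ {\bf Step 2: The nonlinear term.} We prove a weighted trilinear estimate by a dyadic decomposition. The scheme is that of \cite{GS}. We decompose along the spectrum of the operator which describes Maxwell molecules in \cite{LMPX}.

\smallskip\noindent$\bullet$ {\bf Step 3: Upper bounds.} We propagate weights $e^{\Phi(t,E)}$, where $\Phi$ is a subsolution of a Hamilton--Jacobi equation. It is constructed by the classical dynamic programming principle \cite{FS}. The stationary version of the argument is an estimate of Agmon type \cite{Ag}.

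\smallskip\noindent$\bullet$ {\bf Step 4: Lower bounds.} For Gaussian weights we combine a positive subsolution for $\cL_1$, a convexity argument as in the G\"artner--Ellis theorem \cite{DZ}, and the Davis--Kahan inequality \cite{DK}. The exponential regime is treated by the maximum principle for a truncated Laplace transform.

\subsection{Notations and organization of the paper}
Implicit constants never depend on $\ep$, which is always small. We write $\br v=(1+|v|^2)^{1/2}$, $\one_\rho=\one_{|v|\le\rho}$, $\cT_k=\cL+ik\cdot v$ and $\cT_k^L=\cL^L+ik\cdot v$. The energies of $v_*,v',v_*'$ are $E_*,E',E_*'$. We also put
\[
H^\ep(E,p)=H(E/R_\ep^2,p),\qquad \mathsf p(y,\lambda)=\sup\{p\in[0,1/2):H(y,p)\ge\lambda\}.
\]
Fix an orthonormal basis $\mathsf e_j$ of $\ker$ and real $\varphi_j\in C_c^\infty$ with $\br{\varphi_i,\mathsf e_j}=\delta_{ij}$. Then $\Pi f=f-\sum_j\br{f,\mathsf e_j}\varphi_j$ satisfies $\PP\Pi f=0$.

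Sections \ref{S2} and \ref{S3} contain the operator estimates. Theorems \ref{main}, \ref{spec} and \ref{opt} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}, respectively. The elementary properties of $H$, $Y$ and $I$ are collected in the Appendix and are used freely.

\section{Weighted coercivity and resolvent estimates}\label{S2}

\subsection{Elementary results}
Let $u=v-v_*$, $\alpha=\theta/2$ and $\tau=\sin\alpha$. Then
\[
v'=v-z,\qquad v_*'=v_*+z,\qquad z=\tau^2u+\tau\cos\alpha\,|u|e,\qquad|z|=\tau|u|,
\]
where $e$ is a unit vector orthogonal to $u$. Denote the average over $e$ by $\av$. Then
\[
\int B^\ep(\cdots)\,d\sigma=|u|^\gamma\int\av(\cdots)\,d\omega,\qquad d\omega=8\pi(1-s)\ep^{2s-2}\tau^{-1-2s}\one_{\tau\le\ep}\,d\tau .
\]
For each fixed $\tau$ we may exchange the pre- and post-collisional velocities. We also use the change of variable $v\to v'$ of \cite{ADVW}. It follows from polar coordinates centred at $v_*$, since $|v'-v_*|=|u|\cos\alpha$. With $\tilde z=\tan\alpha\,|u|e$ it reads
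\begin{equation}\label{cov}
\int\av\,\Xi(|u|,v,v',v_*')\,dv=\cos^{-3}\alpha\int\av\,\Xi\Big(\frac{|u|}{\cos\alpha},v+\tilde z,v,v_*+\tilde z\Big)dv .
\end{equation}

Let $W(r)=\min\{r,\ep^{s-1}r^s\}$ for $r\ge1$, and $\nu(v)=\br v^\gamma W(\br v)^2$. Then
\begin{equation}\label{W}
\int\tau^2d\omega=4\pi,\qquad\int\min\{1,\tau^2r^2\}\,d\omega\sim W(r)^2,\qquad\nu(u)\lesssim\br{v_*}^2\nu(v).
\end{equation}
Since $\av z=\tau^2u$ and $\gamma\ge-2$, Taylor's formula gives, for $M\in C_b^2(\R^3)$,
\begin{equation}\label{taylor}
|u|^\gamma\int|\av M(z)-M(0)|\,d\omega\lesssim\|M\|_{C^2}\,(1+|u|^{-1})\br{v_*}^2\nu(v).
\end{equation}
Put $Z=E_*'-E_*=E-E'$, and let $0\le\bar p<1/2$ and $\beta=1/2-\bar p$. We have $|Z|\le|z|(|v_*|+|v_*'|)$ and $|z|\le|v_*|+|v_*'|$. Therefore $(\mu_*\mu_*')^{1/2}e^{\bar p|Z|}Z^2\lesssim\mu_*^{\beta/2}\min\{1,|z|^2\}$, and
\begin{equation}\label{Z}
\int B^\ep(\mu_*\mu_*')^{1/2}e^{\bar p|Z|}Z^2\,d\sigma dv_*\le C_{\bar p}\,\nu(v).
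\end{equation}
Finally, let $\varphi=\mu^{1/2}\Xi\in C_c^\infty(\{|v|<N\})$. Then $\cL\varphi=\mu^{1/2}\int B^\ep\mu_*(\Xi+\Xi_*-\Xi'-\Xi_*')$. Expanding in $z$ gives
\begin{equation}\label{test}
|\cL^\ep\varphi|\le C_N\|\varphi\|_{C^2}\br v^2\mu^{1/2},\qquad\cL^\ep\varphi\to\cL^L\varphi\ \text{ pointwise}.
\end{equation}

The effective potential is
\[
V(E,p):=|v|^\gamma\int\big(1-e^{-(1-4p^2)E\tau^2/4}\big)d\omega=H_{\ep R_\ep}(E/R_\ep^2,p).
\]
Note that $V\le H^\ep$, and that $V\sim\nu$ for $|v|\ge1$, $|p|\le\bar p$.

\begin{lem}\label{pot}
If $\Phi\in C^2[0,\infty)$ and $|\Phi_E|\le\bar p<1/2$, then $U_\Phi:=e^{-\Phi(E)}\cL_1e^{\Phi(E)}$ satisfies
\[
|U_\Phi(v)-V(E,\Phi_E(E))|\le C_{\bar p}\big(\br v^{-1/2}+\|\Phi_{EE}\|_\infty\big)\nu(v).
\]
\end{lem}
\begin{proof}
We have $U_\Phi=\int B^\ep\big(\mu_*-(\mu_*\mu_*')^{1/2}e^{\Phi(E-Z)-\Phi(E)}\big)$. Let $p=\Phi_E(E)$. By \eqref{Z}, replacing the last exponential by $e^{-pZ}$ costs $C\|\Phi_{EE}\|_\infty\nu$. With $\varsigma=\frac12+p\in[\beta,1-\beta]$, it remains to consider
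\[
\iint|u|^\gamma\mu_*^{1-\varsigma}\av\big(\mu^\varsigma(v_*)-\mu^\varsigma(v_*+z)\big)\,d\omega\,dv_* .
\]
Let $r=|v|$. If we replace $|u|^\gamma$ by $r^\gamma$, and $z$ by $z_0=\tau re_0$ with $e_0\perp v$, the Gaussian integral in $v_*$ gives exactly $V(E,p)$. We estimate the error.

For $r\le2$ both expressions are bounded, by \eqref{taylor}. For the same reason the region $|v_*|>r/2$ contributes $O(e^{-cr^2})$ to both. So let $r>2$, $|v_*|\le r/2$, and put $\xi=\tau r$. Replacing $|u|^\gamma$ by $r^\gamma$ changes the integrand by $O(r^{\gamma-1}|v_*|\mu_*^\beta\min\{1,\xi^2\})$.

Rotate the circle of the vectors $e$ onto that of the $e_0$. Then $z=\tau^2u+z_1$ with $|z_1-z_0|\lesssim\xi(\tau^2+|v_*|/r)$. Under $\av$ we may replace $\mu^\varsigma(v_*+\cdot)$ by its even part, whose gradient at $y$ is $O(|y|)$. Hence, for $\xi\le r^{1/4}$,
\[
\big|\av\big(\mu^\varsigma(v_*+z)-\mu^\varsigma(v_*+z_0)\big)\big|\lesssim\xi^2\br{v_*}/r\le r^{-1/2}\br{v_*}\min\{1,\xi^2\}.
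\]
For $\xi>r^{1/4}$, each of the two terms, multiplied by $\mu_*^{\beta/2}$, is $O(e^{-c\xi^2})=O(r^{-1/2})$. Now integrate and use \eqref{W}.
\end{proof}

\begin{lem}\label{L2}
For each $p<1/2$ and all sufficiently small $\ep$, $\|e^{pE}\cL_2e^{pE}\|\le C_p$.
\end{lem}
\begin{proof}
By \eqref{cov}, $\cL_2$ is the integral operator with kernel
\[
-\mu^{-1/2}\mu_*^{1/2}|u|^\gamma\int\av\big(\cos^{-3-\gamma}\!\alpha\ \mu(v+\tilde z)-\mu(v)\big)\,d\omega .
\]
We have $\av\tilde z=0$, and $\mu(v+y)\le\mu(v)e^{6\ep(E+E_*)}$ for $|y|\le2\ep|u|$. By Taylor's formula the kernel is at most $C|u|^\gamma\br v^4\br{v_*}^4e^{-(1/2-6\ep)(E+E_*)}$ in modulus. Schur's test concludes.
\end{proof}

\subsection{Weighted coercivity}
Let $D$ be the completion of $C_c^\infty(\R^3)$ for the norm
\[
\|f\|_D^2=J(f)+\int\nu|f|^2dv,\qquad J(f)=\frac12\int B^\ep(\mu_*\mu_*')^{1/2}|f'-f|^2d\sigma dv_*dv,
\]
and let $D^*$ be its dual. By \eqref{Z}, Lipschitz functions of $E$ are multipliers:
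\begin{equation}\label{mult}
\|\Xi(E)f\|_D\lesssim\|\Xi\|_{W^{1,\infty}}\|f\|_D .
\end{equation}
This justifies the energy identities below, by truncation in $v$. For bounded $\Phi$ and $g=e^\Phi f$, symmetrization gives
\begin{equation}\label{ident}
\begin{split}
\re\br{\cL_1f,e^{2\Phi}f}={}&\frac12\int B^\ep(\mu_*\mu_*')^{1/2}\cosh\big(\Phi(E')-\Phi(E)\big)|g'-g|^2\\
&+\frac12\int(U_\Phi+U_{-\Phi})|g|^2 .
\end{split}
\end{equation}
In particular $\br{\cL_1f,f}=J(f)+\int U_0|f|^2$, and so $\br{\cL f,f}\lesssim\|f\|_D^2$.

\begin{prop}\label{garding}
Given $\bar p<1/2$, $\eta>0$ and $\lambda^\sharp<\infty$, there are $\delta,\rho,c,C>0$ with the following property for small $\ep$. If $\Phi$ is bounded, $|\Phi_E|\le\bar p$, $|\Phi_{EE}|\le\delta$ and $g=e^\Phi f$, then
\[
\re\br{\cL f,e^{2\Phi}f}\ge c\|g\|_D^2+(1-\eta)\int\min\{\lambda^\sharp,H^\ep(E,\Phi_E)\}|g|^2-C\|\one_\rho g\|^2 .
\]
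The same inequality holds for $\cL_1$.
\end{prop}
\begin{proof}
By Lemma \ref{L2}, the contribution of $\cL_2$ is $O(\|e^{-cE}g\|^2)$. By \eqref{ident} and Lemma \ref{pot}, for small $\delta$ and large $\rho$ the left side is at least
\[
c\|g\|_D^2+(1-\eta/2)\int_{|v|\ge\rho}V(E,\Phi_E)|g|^2-C\|\one_\rho g\|^2 .
\]
If $\gamma=-2$, then $V=H^\ep$. Let $\gamma>-2$. The ratio $V/H^\ep$ depends only on $(1-4p^2)\ep^2E$ and tends to $1$ at infinity. Thus $V\ge(1-\eta/2)H^\ep$ when $\ep^2E\ge M$, for some $M$. When $\ep^2E\le M$, we have $V\ge c_M|v|^{\gamma+2}\ge\lambda^\sharp$ for $|v|\ge\rho$ large.
\end{proof}

Theorem 2.1 of \cite{DHYZ}, valid for $-3<\gamma\le0$ and $0<s<1$, states the following. For small $\ep$, with $F=\br v^{\gamma/2}f$,
\begin{equation}\label{coer}
\br{\cL f,f}+\|F\|^2\gtrsim\|W(\br v)F\|^2+\|W((1-\Delta_v)^{\frac12})F\|^2+\|W((1-\Delta_{\mathbb S^2})^{\frac12})F\|^2 .
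\end{equation}
We reformulate it. Let $\cH_0=1+|v|^2-\Delta_v$ and $\cH=\cH_0-\Delta_{\mathbb S^2}$; the two summands commute. Put
\[
\|f\|_j=\|\cH^{j/2}\br v^{\gamma/2}f\|\quad(j=0,1,2),\qquad\|f\|_W=\|W(\cH^{1/2})\br v^{\gamma/2}f\| .
\]
The space $D_0=\{\|f\|_1<\infty\}\subset L^2$ is the form domain of $\cL^L$, and $\br{\cL^Lf,f}\gtrsim\|f-\PP f\|^2$; see \cite{Guo}.

\begin{lem}\label{compact}
We have $\|f\|_W\lesssim\|f\|_D$. If $\ep_n\to0$ and $\|f_n\|_D$ is bounded, then a subsequence converges for $\|\cdot\|_0$ to some $f\in D_0$. Along it, $\cL^{\ep_n}f_n\to\cL^Lf$ in distributions.
\end{lem}
\begin{proof}
Let $\chi\in C_c^\infty$ equal $1$ near $0$, and put $F_\tau=\chi(\tau v)\chi(-i\tau\nabla)F$. Then
\begin{align*}
\br{\min\{1,\tau^2\cH_0\}F,F}&\lesssim\|F-F_\tau\|^2+\tau^2\br{\cH_0F_\tau,F_\tau}\\
&\lesssim\|\min\{1,\tau\br v\}F\|^2+\|\min\{1,\tau(1-\Delta_v)^{1/2}\}F\|^2 .
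\end{align*}
Integrating against $\omega$ bounds $\|W(\cH_0^{1/2})F\|^2$ by the first two terms on the right of \eqref{coer}. This gives the first claim. The rest follows from \eqref{test} and three facts: $\cH$ has compact resolvent, $W(r)\ge r^s$, and $W(r)\to r$ as $\ep\to0$.
\end{proof}

\subsection{Local resolvent estimate}
\begin{lem}\label{landau}
The set $\Sigma_k$ is discrete in $\{\re\zeta<\lambda_\infty\}$, and $0<\lambda_*\le\lambda_{\rm h}<\infty$.
\end{lem}
\begin{proof}
Let $\ep\to0$ in Proposition \ref{garding} with $\Phi=0$. For each $\lambda<\lambda_\infty$ we get
\[
\br{\cL^Lf,f}+C\|\one_\rho f\|^2\ge c\|f\|_1^2+\lambda\|f\|^2 .
\]
So $(\cT_k^L+C\one_\rho-\zeta)^{-1}\one_\rho$ is compact and analytic for $\re\zeta<\lambda$. The analytic Fredholm theorem gives discreteness. If $\gamma>-2$, then $\cL^L$ has compact resolvent, so $\lambda_{\rm h}<\infty$.

Suppose that $\zeta_n\in\Sigma_{k_n}$ and $\re\zeta_n\to0$, with normalized eigenfunctions $\phi_n$. Then $\br{\cL^L\phi_n,\phi_n}=\re\zeta_n\to0$. Hence $k_n\ne0$, and a subsequence of $\phi_n$ tends to some $\phi\in\ker\setminus\{0\}$. Divide the eigenvalue equation by $|k_n|+|\zeta_n|\ge1$ and pass to the limit. This shows that $\phi$ is annihilated by a non-zero affine function of $v$, which is impossible.
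\end{proof}

For a distribution $S$, let $[S]_N=\sup\{|\br{S,\varphi}|:\varphi\in C_c^\infty(\{|v|<N\}),\ \|\varphi\|_{C^2}\le1\}$. Note that $[S]_N\le C_N\min\{\|S\|_{D^*},\|S\|_0\}$.

\begin{lem}\label{local}
Let $\mathcal Z\subset\mathbb Z^3\times\mathbb C$ be closed. Assume that $\re\zeta$ is bounded on $\mathcal Z$, and that $\zeta\notin\Sigma_k$ for $(k,\zeta)\in\mathcal Z$. For all $\rho,\delta>0$ there is $N$ such that, for $\ep\le1/N$, $(k,\zeta)\in\mathcal Z$ and $f\in D$,
\[
\|\one_\rho f\|\le\delta\|f\|_D+N[(\cT_k-\zeta)f]_N+N\one_{k=0}\|\PP f\| .
\]
\end{lem}
\begin{proof}
Otherwise there is a counterexample $(\ep_n,k_n,\zeta_n,f_n)$ for each $N=n$, with $\|\one_\rho f_n\|=1$. Then $\|f_n\|_D\le1/\delta$. Lemma \ref{compact} gives a limit $f\in D_0\setminus\{0\}$, and $(\cT_{k_n}-\zeta_n)f_n\to0$ in distributions.

If a subsequence of $(k_n,\zeta_n)$ converges to $(k,\zeta)$, then $\cT_k^Lf=\zeta f$, with $\PP f=0$ if $k=0$. This is excluded. Otherwise we divide by $|k_n|+|\zeta_n|\to\infty$. We find that $f$ is annihilated by a non-zero affine function of $v$, so $f=0$, a contradiction.
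\end{proof}

\section{Upper bound estimate}\label{S3}
In this section $\gamma+2s>-3/2$.

\begin{prop}\label{tri}
Let $\Phi$ be bounded, with $0\le\Phi_E\le1$ and $|\Phi_{EE}|\le1$. Suppose that $\Phi(E+y)-\Phi(E)\le\Phi_0(y)$ for all $E,y\ge0$. Then, with $C=C(\gamma,s)$,
\[
|\br{\Gamma(g,e^{-\Phi}h),e^\Phi f}|\le C\|e^{\Phi_0(E)}g\|\,\|h\|_W\|f\|_W .
\]
The same bound holds if $\omega$ is restricted to $\{\tau\ge\tau_0\}$.
\end{prop}
\begin{proof}
We may take real functions. Put $G=e^{\Phi_0}|g|$. The trilinear form equals $\int T_\tau(h,f)\,d\omega$, where
\[
T_\tau(h,f)=\int|u|^\gamma g_*h\,\av\big((\mu_*')^{1/2}e^{\Phi(E')-\Phi(E)}f'-\mu_*^{1/2}f\big)dv_*dv .
\]
Since $E'\le E+E_*$, we have $|g_*|e^{\Phi(E')-\Phi(E)}\le G_*$. Fix $b$ with $\max\{0,-\gamma-\frac32\}<b<\min\{1,2s\}$. Say that $f$ \emph{has frequency $N$} if $\br v^{\gamma/2}f$ lies in the range of $\one_{[N,2N)}(\cH^{1/2})$. We claim that, if $h$ or $f$ has frequency $N\ge1$,
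\begin{equation}\label{dy}
|T_\tau(h,f)|\lesssim\min\{(\tau N)^2,(\tau N)^b\}\,\|G\|\|h\|_0\|f\|_0 .
\end{equation}

{\it Step 1: A bound without cancellation.} For a radial function $\mathsf k(u)\ge0$, let $[\mathsf k]=\|\mathsf k\|_{L^2(|u|\le1)}+\sup_{|u|\ge1}|u|^{-\gamma}\mathsf k$. For any angle, including $0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{basic}
\begin{split}
\int\mathsf k\,G_*|h|\av\big((\mu_*')^{\frac14}|f'|\big)&\le\|G\|\|h\|_0\Big(\int\mathsf k^2\br v^{-\gamma}\av\big((\mu_*')^{\frac12}|f'|^2\big)\Big)^{\frac12}\\
&\lesssim[\mathsf k]\,\|G\|\|h\|_0\|f\|_0 .
\end{split}
\end{equation}
In the last step we used $\br v\le\br{v'}\br{v_*'}$, exchanged the pre- and post-collisional velocities, and used $\int\mathsf k^2\mu_*^{1/4}dv_*\lesssim[\mathsf k]^2\br v^{2\gamma}$. Consequently, for $\rho\le1$, the region $|u|\ge\rho$ contributes at most $C\rho^{-b}\|G\|\|h\|_0\|f\|_0$ to $T_\tau$.

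{\it Step 2: $f$ has frequency $N$.} Let $\mathcal D_jf$ be the sum of the moduli of all products of at most $j$ of the operators $v_i$, $\partial_i$, $(v\wedge\nabla)_i$ applied to $f$. The rotation fields commute with $\cH_0$. So the usual estimates for $\cH_0$ and $\Delta_{\mathbb S^2}$ give $\|\mathcal D_jf\|_0\lesssim\|f\|_j\lesssim N^j\|f\|_0$ for $j=1,2$.

Fix $v,v_*,e$, and consider $\Xi(\alpha)=(\mu_*')^{1/2}e^{\Phi(E')-\Phi(E)}f'$. Let $\mathsf n$ be a unit normal to the plane of the collision, suitably oriented. Then
\[
\partial_\alpha v'=-\partial_\alpha v_*'=\mathsf n\wedge(v'-v_*'),\qquad\partial_\alpha^2v'=-\partial_\alpha^2v_*'=-2(v'-v_*').
\]
These vectors have lengths $|u|$ and $2|u|$. The operator $(\mathsf n\wedge v')\cdot\nabla$ is a rotation field, and $E'=E+E_*-E_*'$. Therefore
\begin{equation}\label{second}
|\partial_\alpha^2\Xi|\lesssim e^{\Phi_0(E_*)}(\mu_*')^{1/4}\sum_{j=1,2}\min\{1,|u|^j\}\,\mathcal D_jf(v').
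\end{equation}
Also $\av\partial_\alpha\Xi(0)=0$. We apply Taylor's formula, and \eqref{basic} at the intermediate angles. Up to the factor $\|G\|\|h\|_0\|f\|_0$, this bounds $T_\tau$ by $\tau^2N^2$. It also bounds the contribution of $|u|\le\rho\le1$ by
\[
\tau^2\big(N\rho^{\gamma+5/2}+N^2\rho^{\gamma+7/2}\big).
\]
If $\tau N>1$, choose $\rho=(\tau N)^{-1}\ge N^{-1}$. Then the last expression is at most $2\rho^{\gamma+3/2}\le2\rho^{-b}$. With Step 1 this proves \eqref{dy}.

{\it Step 3: $h$ has frequency $N$.} Put $\tilde v=v+y|u|e$ and $\tilde v_*=v_*+y|u|e$, with energies $\tilde E$ and $\tilde E_*$. Let $\tilde\Xi(y)=\mu^{1/2}(\tilde v_*)e^{\Phi(E)-\Phi(\tilde E)}h(\tilde v)$. By \eqref{cov},
\begin{align*}
T_\tau={}&\cos^{-3-\gamma}\!\alpha\int|u|^\gamma g_*f\av\big(\tilde\Xi(\tan\alpha)-\tilde\Xi(0)\big)\\
&+(\cos^{-3-\gamma}\!\alpha-1)\int|u|^\gamma g_*\mu_*^{1/2}hf .
\end{align*}
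Here $|u|e=\mathsf n\wedge(\tilde v-\tilde v_*)$ and $\tilde E=E-E_*+\tilde E_*$. So \eqref{second} holds for $\partial_y^2\tilde\Xi$, with $(h,\tilde v,\tilde v_*)$ in place of $(f,v',v_*')$. After undoing \eqref{cov} at the angle $\arctan y$, we may apply \eqref{basic}. The first term is thus estimated exactly as in Steps 1 and 2.

In the last integral, the region $|u|\ge1/N$ contributes $O(N^b)\|G\|\|h\|_0\|f\|_0$, by Step 1. By Young's inequality, the remaining region contributes at most
\[
CN^{-\gamma-3}\|G\|\,\|\br v^{\gamma/2}h\|_{L^\infty}\|f\|_0\lesssim N^{-\gamma-3/2}\|G\|\|h\|_0\|f\|_0 .
\]
The prefactor is $O(\tau^2)$, and $\tau^2N^b\le\min\{(\tau N)^2,(\tau N)^b\}$. This proves \eqref{dy}.

{\it Step 4: Summation.} Write $h=\sum h_i$ and $f=\sum f_j$, with frequencies $2^i$ and $2^j$. Apply \eqref{dy} with $N=2^{\min\{i,j\}}$. Since $b<2s$,
\[
\int\min\{(\tau N)^2,(\tau N)^b\}d\omega\lesssim W(N)^2\le2^{-s|i-j|}W(2^i)W(2^j).
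\]
Schur's test for the sum over $i,j$ completes the proof.
\end{proof}

\section{Propagation of weights and the decay transition}\label{S4}

\subsection{The linear estimate}
Fix $\bar p<1/2$ and $\eta\in(0,1)$. A Lipschitz function $\Phi(t,E)\ge0$ on $[0,\infty)^2$ is called \emph{admissible} if, almost everywhere,
\begin{equation}\label{HJ}
0\le\Phi_E\le\bar p,\qquad0\le\Phi_t\le(1-\eta)\min\{\lambda_*,H^\ep(E,\Phi_E)\}.
\end{equation}
The function $H^\ep$ is concave in $p$ and decreasing in $E$. So admissibility is preserved by convex combinations, by forward translations in $(t,E)$, and by the truncation $\min\{\Phi,n\}$. In particular we can smooth. Let $\varrho\in C_c^\infty((0,1)^2)$ be a probability density, and put
\begin{equation}\label{moll}
\tilde\Phi(t,E)=\int\Phi\big((t,E)+Ly\big)\varrho(y)\,dy .
\end{equation}
Then $\tilde\Phi$ is admissible, $\Phi\le\tilde\Phi\le\Phi+CL$, and $|\nabla^2\tilde\Phi|\le C/L$.

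For $f(0)\in L^2$ and $S\in L^2(0,\infty;D^*)$, the standard variational method gives a unique solution $f\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);D)$ of $\partial_tf+\cT_kf=S$.

\begin{prop}\label{lin}
There are $L,C,\ep_1>0$, depending on $\bar p$ and $\eta$, with the following property. Let $\ep\le\ep_1$, and let $\Phi$ be smooth, bounded and admissible, with $|\nabla^2\Phi|\le L^{-2}$. If $k=0$, assume that $\PP f(0)=0$ and $\PP S=0$. Then
\[
\sup_t\|e^\Phi f\|^2+\int_0^\infty\|e^\Phi f\|_D^2dt\le C\|e^\Phi f(0)\|^2+C\int_0^\infty\|e^\Phi S\|_{D^*}^2dt .
\]
\end{prop}
\begin{proof}
We have $\cL\ge0$ and $\|f\|_D^2\lesssim\br{\cL f,f}+\|f\|^2$. So the energy identity gives $e^{-\varkappa t}f\in L^2(0,\infty;D)$ for each $\varkappa\in(0,1]$. We work with $\Phi-\varkappa t$, still denoted by $\Phi$, so that all integrals below are finite. At the end we let $\varkappa\to0$.

Let $g=e^\Phi f$. Proposition \ref{garding} and \eqref{HJ} give
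\begin{equation}\label{energy}
\frac d{dt}\|g\|^2+c\|g\|_D^2\le C\|\one_\rho g\|^2+C\|e^\Phi S\|_{D^*}^2 .
\end{equation}
By Gronwall's lemma, the desired estimate holds on $[0,L]$, with a constant depending on $L$. It remains to bound $\int_L^\infty\|\one_\rho g\|^2dt$.

Let $\phi(t)=\Phi(t,0)$ and $h=e^\phi f$. Then $\|\one_\rho g\|\lesssim\|\one_\rho h\|$. By \eqref{mult}, $\|h\|_D\lesssim\|g\|_D$ and $\|e^\phi S\|_{D^*}\lesssim\|e^\Phi S\|_{D^*}$. Choose $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$, and put $\chi_y(t)=L^{-1/2}\chi((t-y)/L)$ for $y\ge0$. Then
\[
\big(\partial_t+\cT_k-\dot\phi(y)\big)(\chi_yh)=\chi_ye^\phi S+\big(\dot\chi_y+(\dot\phi(t)-\dot\phi(y))\chi_y\big)h .
\]
On the support of $\chi_y$ we have $|\dot\phi(t)-\dot\phi(y)|\le1/L$.

Take the Fourier transform in $t$, and apply Lemma \ref{local} with $\mathcal Z=\mathbb Z^3\times\{-1\le\re\zeta\le(1-\eta)\lambda_*\}$. Use Plancherel's theorem in $D$ and in $D^*$, and integrate over $y\ge0$. Since $\int_0^\infty\chi_y(t)^2dy$ is at most $1$, and equals $1$ for $t\ge L$, we obtain
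\[
\int_L^\infty\|\one_\rho g\|^2dt\le(C\delta^2+C_\delta L^{-2})\int_0^\infty\|g\|_D^2dt+C_\delta\int_0^\infty\|e^\Phi S\|_{D^*}^2dt .
\]
Choose $\delta$ small and then $L$ large. The first term is then absorbed in the time integral of \eqref{energy}.
\end{proof}

\subsection{The nonlinear estimate}
In this subsection $\gamma+2s>-3/2$. Put
\begin{equation}\label{X}
\|f\|_X=\sum_k\Big(\sup_t\|\hat f(t,k)\|+\|\hat f(\cdot,k)\|_{L^2(0,\infty;D)}\Big).
\end{equation}
By Proposition \ref{tri}, Lemma \ref{compact} and Minkowski's inequality,
\begin{equation}\label{bil}
\sum_k\big\|e^\Phi\widehat{\Gamma(g,h)}(k)\big\|_{L^2(0,\infty;D^*)}\lesssim\Big(\sum_k\sup_t\|e^{\Phi_0}\hat g(t,k)\|\Big)\|e^\Phi h\|_X .
\end{equation}
Take $\Phi=\Phi_0=0$, and recall that $\PP\Gamma(f,f)=0$. Proposition \ref{lin} and the contraction principle then give a unique small solution of \eqref{BE} in $X$, provided that $\wn{f_0}$ is small. (A similar fixed point argument is used in \cite{CG}.) The solution satisfies $\|f\|_X\lesssim\wn{f_0}$, and it differs from the linearized solution by $O(\wn{f_0}^2)$ in $X$.

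We check positivity. The function $G=\mu^{1/2}+f$ solves $\partial_tG+v\cdot\nabla_xG=\Gamma(G,G)$. Write $G=G_+-G_-$, so that $\|G_\pm\|_D\le\|G\|_D$. Testing the equation with $-G_-$ gives
\[
\frac12\frac d{dt}\int\|G_-\|^2dx=\int\big\langle\Gamma(G,G_-)-\Gamma(G_+,G_+)+\Gamma(G_-,G_+),\,G_-\big\rangle\,dx .
\]
We bound the three terms in turn.
\begin{itemize}
\item Since $\Gamma(G,\cdot)=-\cL_1+\Gamma(f,\cdot)$ and $f$ is small, the first is at most $-c\|G_-\|_D^2+C\|G_-\|^2$.
\item The second is non-positive, because $G_+G_-=0$.
\item The third is at most $C\|G_-\|\|G\|_D\|G_-\|_D$.
\end{itemize}
Since $\sup_x\|G\|_D\in L^2_{\rm loc}(dt)$, Gronwall's lemma gives $G_-=0$.

\begin{prop}\label{nonlin}
There are $\delta_1,C,\ep_1>0$, depending on $\bar p$ and $\eta$, with the following property for $\ep\le\ep_1$. Let $\Phi_0(E)$ be concave, with $\Phi_0(0)=0$ and $0\le\partial_E\Phi_0\le\bar p$. Let $\Phi$ be admissible, with $\Phi(0,\cdot)\le\Phi_0$ and $\Phi_E\le\partial_E\Phi_0$. If $\wn{e^{\Phi_0}f_0}\le\delta_1$, then
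\[
\|e^\Phi f\|_X\le C\wn{e^{\Phi_0}f_0}.
\]
For the linearized equation this holds without smallness and for all $0<s<1$.
\end{prop}
\begin{proof}
For real $n\ge0$, let $\Phi^n$ be the smoothing \eqref{moll} of $\min\{\Phi,n\}$, on a scale so large that Proposition \ref{lin} applies. Since $\Phi_0$ is concave and $\Phi\ge0$,
\[
\Phi^n(t,E+y)-\Phi^n(t,E)\le\min\{\Phi_0(y),n\}.
\]
Put $\mathsf x(n)=\sum_k\sup_t\|e^{\min\{\Phi_0,n\}}\hat f\|$. Proposition \ref{lin} and \eqref{bil} give
\begin{equation}\label{boot}
\|e^{\Phi^n}f\|_X\le C\wn{e^{\Phi_0}f_0}+C\,\mathsf x(n)\|e^{\Phi^n}f\|_X,
\end{equation}
and the left side is finite.

First take $\Phi=\Phi_0$, which is admissible. Then $C\mathsf x(n)\le1/2$ implies $\mathsf x(n)\le2C\delta_1$. The function $\mathsf x$ is continuous, and $\mathsf x(0)\lesssim\delta_1$. Hence, for small $\delta_1$, we have $C\mathsf x(n)\le1/2$ for every $n$. Now return to \eqref{boot} with a general $\Phi$, and let $n\to\infty$. In the linear case the last term of \eqref{boot} is absent.
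\end{proof}

\subsection{Proof of Theorem \ref{main}}
Since $\Phi(t,E)\ge\Phi(t,0)$, it suffices to construct admissible functions for which $\Phi(t,0)$ is large.

\smallskip
{\it Case 1: Gaussian weights.} Let $\bar p=(1-\eta)\min\{2q,1/2\}$ and $\Phi_0=\bar pE$. Put
\[
\tilde H=(1-\eta)\min\{\lambda_*,H^\ep\},\qquad\mathsf L(E,\xi)=\max_{0\le p\le\bar p}\big(p\xi+\tilde H(E,p)\big).
\]
Set $\Phi(0,E)=\bar pE$, and for $t>0$ define
\[
\Phi(t,E)=\inf\Big\{\bar p\,\mathcal E(0)+\int_0^t\mathsf L(\mathcal E,\dot{\mathcal E})\,dt':\ \mathcal E\ge0\text{ Lipschitz},\ \mathcal E(t)=E\Big\}.
\]
Taking $p=\bar p$ shows that $\Phi\ge\bar pE$. Running a path faster does not increase its cost, because $\tilde H\ge0$. Thus $\Phi$ is non-decreasing in $t$. Prolonging a path by a segment gives
\[
\Phi(t+t',E+\xi t')\le\Phi(t,E)+\int_0^{t'}\mathsf L(E+\xi r,\xi)\,dr\le\Phi(t,E)+\lambda_*t'+\bar p(\xi t')_+ .
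\]
Hence $\Phi$ is Lipschitz and $0\le\Phi_E\le\bar p$. At points of differentiability, $\Phi_t+\xi\Phi_E\le\mathsf L(E,\xi)$ for every $\xi$. Take for $-\xi$ a supergradient of the concave function $\tilde H(E,\cdot)$ at $\Phi_E$. This gives $\Phi_t\le\tilde H(E,\Phi_E)$, so $\Phi$ is admissible.

Consider any path, with maximum $E_1$ attained at time $t_1$, and let $\lambda=\min\{\lambda_*,H^\ep(E_1,0)\}$. If $\lambda=\lambda_*$, the choice $p=0$ shows that the cost is at least $(1-\eta)\lambda_*t$. Otherwise choose $p=\min\{\bar p,\mathsf p(\mathcal E/R_\ep^2,\lambda)\}$ before $t_1$, and $p=0$ afterwards. Then $\tilde H\ge(1-\eta)\lambda$ along the path. By \eqref{fub}, the cost is at least
\[
(1-\eta)\lambda t+\int_0^{E_1}\min\{\bar p,\mathsf p(E/R_\ep^2,\lambda)\}\,dE\ge(1-\eta)\big(\lambda t+R_\ep^2I(\lambda)\big).
\]
Thus $\Phi(t,0)\ge(1-\eta)A_\ep(t)$, and Proposition \ref{nonlin} proves (2).

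\smallskip
{\it Case 2: The other weights.} Write $w=e^{\phi(E)}$. Then $\phi$ is positive or zero, increasing and concave, and $\phi_E\to0$ at infinity. For large $\ell$ put
\begin{equation}\label{shift}
\Phi_0(E)=\phi(E+\ell)-\phi(\ell),\qquad\text{so that}\quad\phi-\phi(\ell)\le\Phi_0\le\phi .
\end{equation}
We take $\ell$ so large that $p_0:=\phi_E(\ell)\le1/4$ and $4p_0^2\le\eta$. Since $\Phi_0-\phi$ is non-increasing, for every $E_1\ge0$ we have
\begin{equation}\label{small}
\wn{e^{\Phi_0}f_0}\le e^{\Phi_0(E_1)}\big(\wn{f_0}+e^{-\phi(E_1)}\wn{wf_0}\big).
\end{equation}
Suppose that $\wn{f_0}\le\delta_1/2$ and $\wn{wf_0}\le M$. Choosing first $E_1$ and then $\ell$ large makes the right side at most $\delta_1$.

Put $\mathsf m(E)=(1-\eta)^2\min\{\lambda_*,H^\ep(E,0)\}$, which is non-increasing, and
\[
\Phi(t,E)=\inf_{y\ge0}\big(\Phi_0(E+y)+t\,\mathsf m(E+y)\big).
\]
Then $\Phi(0,\cdot)=\Phi_0$, $0\le\Phi_E\le\partial_E\Phi_0$ and $0\le\Phi_t\le\mathsf m(E)$. Since $H(y,p)\ge(1-4p^2)H(y,0)$, the function $\Phi$ is admissible with $\bar p=1/4$.

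For exponential $w$ we get $\Phi(t,0)\ge(1-\eta)^2A_\ep(t)-C$. For polynomial $w$ there are two possibilities at each $E$. Either $\mathsf m(E)\ge(1-\eta)^3\lambda_*$, or else $E\gtrsim R_\ep^2$ and $\mathsf m(E)\gtrsim\ep^{2s-2}E^{-a/2}$. Hence
\[
e^{-\Phi(t,0)}\lesssim e^{-(1-\eta)^3\lambda_*t}+\big(\ep^{2s-2}(1+t)\big)^{-l/a}.
\]
After renaming $\eta$, Proposition \ref{nonlin} gives \eqref{up} and \eqref{uppoly}, provided that $\wn{f_0}\le\delta_1(1/4,\eta)/2$.

It remains to make this threshold independent of $\eta$. Choose $\delta_0\le\delta_1(1/4,1/2)/2$. The argument above with $\eta=1/2$, applied also to $\Phi=\Phi_0$, gives
\begin{equation}\label{prop}
\sup_t\wn{wf(t)}\le C\wn{wf_0}.
\end{equation}
It also gives $\wn{f(t)}\to0$ as $t\to\infty$, uniformly in $\ep$ and in the data. So at some time $t_0=t_0(\eta,w,M)$ the smallness required for a given $\eta$ holds, and we restart from there. This only changes the constant, since $A_\ep(t)\le A_\ep(t-t_0)+\lambda_*t_0$. \qed

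\smallskip
The same weights, with the linear part of Proposition \ref{nonlin}, prove the upper bounds in Theorem \ref{opt}(1).

\section{Spectral projections in the Landau gap}\label{S5}
In this section and in Section \ref{S61}, $s\in(0,1)$ is arbitrary. We use the auxiliary self-adjoint operator
\[
\cB=\cL_1+R_\ep\one_{E\le R_\ep}\ge0 .
\]
By \eqref{ident} its quadratic form does not increase under $f\mapsto|f|$. Hence $e^{-t\cB}$ preserves positivity. For small $\ep$, Proposition \ref{garding} holds for $\cB$ without the last term.

\subsection{Upper bounds}
\begin{prop}\label{agmon}
Let $k$, $\bar p<1/2$, $\eta>0$, $\lambda^\sharp$ and a compact set $\mathcal Z\subset\mathbb C\setminus\Sigma_k$ be given. There are $L,C$ such that the following holds for small $\ep$. Let $0<\lambda\le\lambda^\sharp$, $\zeta\in\mathcal Z$ and $\re\zeta\le(1-2\eta)\lambda$. Let $\Phi$ be bounded, with
\[
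\Phi=0\text{ on }[0,L],\quad0\le\Phi_E\le\bar p,\quad|\Phi_{EE}|\le1/L,\quad H^\ep(E,\Phi_E)\ge\lambda\text{ for }E\le E_1 .
\]
Then every $h$ in the domain of $\cT_k$, with $\PP h=0$ if $k=0$, satisfies
\[
\|e^{-\Phi}h\|+\|e^{-\Phi}h\|_D\le C\lambda^{-1}\|e^{-\Phi}(\cT_k-\zeta)h\|+Ce^{-\Phi(E_1)}\|h\| .
\]
The same holds for $\cB$ in place of $\cT_k$, with no condition involving $\Sigma_k$ or $\PP$.
\end{prop}
\begin{proof}
Let $g=e^{-\Phi}h$ and $S=e^{-\Phi}(\cT_k-\zeta)h$. Proposition \ref{garding}, applied to $-\Phi$, gives
\[
c\|g\|_D^2+\eta\lambda\|g\|^2\le\|S\|\|g\|+\lambda e^{-2\Phi(E_1)}\|h\|^2+C\|\one_\rho g\|^2 .
\]
For $\cB$ the last term is absent, and we are done. For $\cT_k$, let $\varphi$ be a test function supported where $\Phi=0$. Then
\begin{equation}\label{res}
\br{(\cT_k-\zeta)g,\varphi}=\br{S,\varphi}+\br{(1-e^\Phi)g,\cL\varphi}.
\end{equation}
By \eqref{test} and $\Phi\le\bar pE$, the last term is $O(e^{-cL}\|g\|_0)$. If $k=0$, the same is true of $\PP g=\PP((1-e^\Phi)g)$. So for any $\delta>0$ and $L$ large, Lemma \ref{local} gives $\|\one_\rho g\|\le2\delta\|g\|_D+C_\delta\|S\|$. The claim follows.
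\end{proof}

\begin{col}\label{proj}
Let $\Phi_0$ be as in Proposition \ref{nonlin}, and put
\[
\mathsf d(\lambda)=\int_0^\infty\min\{\partial_E\Phi_0(E),\mathsf p(E/R_\ep^2,\lambda)\}\,dE .
\]
Fix $\eta\in(0,1/2)$, $\lambda^\sharp$ and $\bar\lambda<\lambda_{\rm h}$. For small $\ep$, $0<\lambda\le\lambda^\sharp$ and $\lambda'=(1-2\eta)\lambda$,
\[
\|e^{-\Phi_0}\one_{[0,\lambda']}(\cB)\|\le Ce^{-\mathsf d(\lambda)}.
\]
If moreover $\lambda'\le\bar\lambda$, then $\|e^{-\Phi_0}\one_{[0,\lambda']}(\cL)(1-\PP)\|\le Ce^{-\mathsf d(\lambda)}$.
\end{col}
\begin{proof}
The integrand of $\mathsf d$ is non-increasing, and it vanishes beyond $E_1=R_\ep^2Y(\lambda,0)$. Average it over forward translations on a large fixed scale, as in \eqref{moll}. Then cut it off smoothly near $E=0$ on the same scale. Both operations decrease it. Its primitive $\Phi$ satisfies the hypotheses of Proposition \ref{agmon}, with $\Phi\le\Phi_0$ and $\Phi(E_1)\ge\mathsf d(\lambda)-C$.

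Let $\mathcal J\subset[0,\lambda']$ be an interval, let $\zeta\in\mathcal J$, and put $\mathsf x=\|e^{-\Phi}\one_{\mathcal J}(\cL)(1-\PP)\|$. The operator $\cL-\zeta$ maps the range of this projection into itself, with norm at most $|\mathcal J|$. Proposition \ref{agmon} therefore gives
\[
\mathsf x\le C\lambda^{-1}|\mathcal J|\,\mathsf x+Ce^{-\mathsf d(\lambda)} .
\]
Cover $[0,\lambda']$ by a bounded number of intervals of length at most $\lambda/(2C)$. The proof for $\cB$ is the same.
\end{proof}

For a Gaussian weight, take $\Phi_0=\bar pE$ as in Case 1 of Section \ref{S4}. Then $\mathsf d(\lambda)\ge(1-\eta)R_\ep^2I(\lambda)$, by \eqref{fub}. For the other weights, take $\Phi_0$ from \eqref{shift} with $4p_0^2\le\eta$. Then $\mathsf d(\lambda)\ge\Phi_0\big(R_\ep^2Y(\lambda/(1-\eta),0)\big)$. Taking adjoints in Corollary \ref{proj} and using \eqref{reg}, we obtain all the upper bounds in Theorem \ref{spec}.

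\subsection{Lower bounds for non-Gaussian weights}
Let $\chi\in C_c^\infty(1,1+\delta)$ be non-zero, and put $f_\Lambda=\Pi\chi(E/\Lambda)$. As $\Lambda\to\infty$, uniformly in $\ep$,
\begin{equation}\label{quasi}
\br{\cL f_\Lambda,f_\Lambda}\le(1+o(1))H^\ep(\Lambda,0)\|f_\Lambda\|^2 .
\end{equation}
Indeed, on the support of $\chi(E/\Lambda)$ we have $U_0\le(1+o(1))H^\ep(\Lambda,0)$, by Lemma \ref{pot}. By \eqref{Z}, the term $J(\chi(E/\Lambda))$ is smaller than the right side by a factor $O(\Lambda^{-2})$. The contributions of $\cL_2$ and of the correction in $\Pi$ are $O(e^{-c\Lambda})$, whereas $H^\ep(\Lambda,0)\gtrsim\Lambda^{\gamma/2}$.

Take $\Lambda=R_\ep^2Y((1-2\delta)\lambda,0)$. Chebyshev's inequality gives $\|\one_{[0,\lambda]}(\cL)f_\Lambda\|^2\ge\delta\|f_\Lambda\|^2$ for small $\ep$. Also $\|wf_\Lambda\|\lesssim e^{\phi((1+\delta)\Lambda)}\|f_\Lambda\|$, where $w=e^{\phi(E)}$. By \eqref{reg}, this proves the lower bounds in Theorem \ref{spec} for $\vartheta<2$ and for polynomial weights.

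\subsection{Lower bound for Gaussian weights}
It suffices to consider sequences $\ep\to0$, $\lambda\in(0,\bar\lambda]$, along which $\ep R_\ep\lambda^{-1/a}$ has a limit $m'\in(0,\infty]$. Put $\Lambda=R_\ep^2\lambda^{-2/a}$. Let $\bar H=H_{m'}$, and let $\bar Y,\bar{\mathsf p},\bar I$ be the associated functions. By \eqref{scal},
\[
V(\Lambda y,p)=\lambda(\bar H(y,p)+o(1)),\qquad R_\ep^2I(\lambda r)=\Lambda(\bar I(r)+o(1)),
\]
and $\bar H(0+,0)>1$. We will prove that, for every $\delta>0$,
\begin{equation}\label{goal}
\cM_\ep((1+2\delta)\lambda)\ge e^{-\Lambda(\bar I(1)+o(1))}.
\end{equation}
In view of \eqref{reg}, applying this to $\lambda/(1+2\delta)$ completes the proof of Theorem \ref{spec}.

Fix $0<p_1<\min\{2q,\bar{\mathsf p}(0+,1)\}$, and put
\[
y_1=\bar Y(1,p_1)>0,\qquad I_1(r)=\int_0^{p_1}\bar Y(r,p)\,dp,\qquad d=I_1(1)-p_1y_1=\int_{y_1}^\infty\bar{\mathsf p}(y,1)\,dy .
\]
Let $f_0$ be the indicator function of $\{1\le E-y_1\Lambda\le2\}$, normalized in $L^2$. Corollary \ref{proj}, with $\Phi_0=p_1E$ and $\eta$ arbitrarily small, gives for each fixed $r>0$
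\begin{equation}\label{Bup}
\|e^{-p_1E}\one_{[0,\lambda r]}(\cB)\|\le e^{-\Lambda(I_1(r)-o(1))}.
\end{equation}

{\it Step 1: A positive subsolution.} Given $\delta>0$, choose $\Psi\in C_b^2[0,\infty)$ and $y_2>y_1$ such that
\begin{gather*}
\sup|\Psi_y|<\tfrac12,\qquad\{\Psi>0\}=(y_1,y_2),\qquad\Psi_y(y_1)>0>\Psi_y(y_2),\\
\max\Psi\le d+\delta,\qquad\bar H(y,\Psi_y)\le1+\delta\ \text{ on }[y_1,y_2].
\end{gather*}
To do so, take $\Psi_y$ close to $\bar{\mathsf p}(\cdot,1)$ on $[y_1,\bar Y(1,0)]$, and let it turn negative shortly afterwards. Beyond $\bar Y(1,0)$ we have $\bar H\le1$ for every slope.

Put $\Phi=\Lambda\Psi(E/\Lambda)$ and $\psi=(e^\Phi-1)_+$. The off-diagonal part of $\cL_1$ is non-positive. Hence $\cL_1\psi\le\one_{\psi>0}\,\cL_1(e^\Phi-1)$ in the sense of forms. Indeed, this holds pointwise when $\omega$ is restricted to $\tau\ge\tau_0$, and we let $\tau_0\to0$. By Lemma \ref{pot}, on $\{\psi>0\}$ and with $y=E/\Lambda$,
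\[
\lambda^{-1}\cL_1(e^\Phi-1)=\big(\bar H(y,\Psi_y)+o(1)\big)\psi+\bar H(y,\Psi_y)-\bar H(y,0)+o(1).
\]
The difference $\bar H(y,\Psi_y)-\bar H(y,0)$ is non-positive, and it is at most $-c<0$ near $y_1$ and $y_2$. Away from these points $\psi\ge1$. Since $\psi=0$ for $E\le R_\ep$, we conclude that $\cB\psi\le(1+2\delta)\lambda\psi$.

Since $e^{-t\cB}f_0\ge0$, it follows that $\br{e^{-t\cB}f_0,\psi}\ge e^{-(1+2\delta)\lambda t}\br{f_0,\psi}$. We also have $\br{f_0,\psi}\ge c$ and $\|\psi\|\le e^{\Lambda(d+\delta+o(1))}$. As $\delta$ is arbitrary, for every fixed $T>0$ we get
\begin{equation}\label{Blow}
\|e^{-t\cB}f_0\|\ge e^{-\Lambda(T+d+o(1))},\qquad t=T\Lambda/\lambda .
\end{equation}

{\it Step 2: Localization in the spectrum of $\cB$.} The function $I_1$ is convex, and it is strictly convex and strictly decreasing near $1$. So there is $T>0$ for which $Tr+I_1(r)$ has its unique minimum at $r=1$. By \eqref{Bup},
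\[
\|e^{-t\cB}\one_{[\lambda r',\lambda r]}(\cB)f_0\|\le e^{-\Lambda(Tr'+I_1(r)-p_1y_1-o(1))}.
\]
Let $\mathcal J=\lambda[1-\delta,1+\delta]$. Cover $[0,\infty)\setminus\mathcal J$ by finitely many short intervals and a half-line. On the half-line $[\lambda r,\infty)$ use the bound $e^{-\Lambda Tr}$, with $r$ large. Each piece then contributes exponentially less than the right side of \eqref{Blow}. Hence $\|\one_{\mathcal J}(\cB)f_0\|\ge e^{-\Lambda(d+T\delta+o(1))}$. This holds for all small $\delta$, and the left side increases with $\delta$. Therefore
\[
\|\one_{\mathcal J}(\cB)f_0\|\ge e^{-\Lambda(d+o(1))}.
\]

{\it Step 3: From $\cB$ to $\cL$.} Since $d<I_1(1)$, we may take $\delta<1/2$ so small that $I_1(1+2\delta)>d$ and $(1+2\delta)\bar\lambda<\lambda_{\rm h}$. Let $\mathcal J'=\lambda(1-2\delta,1+2\delta)$ and $\mathsf X=(1-\one_{\mathcal J'}(\cL))\one_{\mathcal J}(\cB)$. The argument of \cite{DK} gives
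\[
2\delta\lambda\|\mathsf X\|\le\|(\cL-\lambda)\mathsf X\|\le\|(\cL-\cB)\one_{\mathcal J}(\cB)\|+\delta\lambda\|\mathsf X\| .
\]
By Lemma \ref{L2}, $\|(\cL-\cB)e^{p_1E}\|\le C+R_\ep e^{R_\ep/2}=e^{o(\Lambda)}$. Also $\lambda^{-1}=e^{o(\Lambda)}$. So \eqref{Bup} yields $\|\mathsf X\|\le e^{-\Lambda(I_1(1+\delta)-o(1))}$, and
\[
\|\one_{\mathcal J'}(\cL)f_0\|\ge\|\one_{\mathcal J}(\cB)f_0\|-\|\mathsf X\|\ge e^{-\Lambda(d+o(1))}.
\]
By Corollary \ref{proj}, $\|\one_{\mathcal J'}(\cL)\varphi_j\|\le e^{-\Lambda(I_1(1+2\delta)-o(1))}$. The last lower bound therefore holds for $\Pi f_0$ as well. Since $\|w\Pi f_0\|\lesssim e^{2qy_1\Lambda}$, we obtain
\[
\cM_\ep((1+2\delta)\lambda)\ge\exp\big(-\Lambda[I_1(1)+(2q-p_1)y_1+o(1)]\big).
\]
By monotonicity this holds for every $\delta>0$. Finally, let $p_1$ increase to $\min\{2q,\bar{\mathsf p}(0+,1)\}$. Then $I_1(1)\to\bar I(1)$. Also $(2q-p_1)y_1\to0$, because either $p_1\to2q$ or $y_1\to0$. This proves \eqref{goal}. \qed

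\section{Optimality of the decay law}\label{S6}

\subsection{The linearized equation}\label{S61}
Considering data independent of $x$, we see that
\begin{equation}\label{NM}
\cN_\ep(t)\ge e^{-\lambda t}\cM_\ep(\lambda).
\end{equation}
This takes care of the slow regime. The next lemma takes care of the exponential regime.

\begin{lem}\label{explow}
Let $A_\ep$ be the rate \eqref{A} of some exponential weight. Let $\ep_n\to0$ and $A_{\ep_n}(t_n)\ge(1-o(1))\lambda_*t_n$. For each $\eta>0$ there are $k$ and $f_0\in C_c^\infty$, with $\PP f_0=0$ if $k=0$, such that
\[
\limsup_n e^{(1+\eta)\lambda_*t_n}\|e^{-t_n\cT_k}f_0\|>0 .
\]
\end{lem}
\begin{proof}
If $\lambda_*=\lambda_\infty$, then $H^\ep\le\lambda_*$. In that case take $k=0$ and $f_0=f_\Lambda$ with $\Lambda$ large and fixed, and use \eqref{quasi} and Jensen's inequality.

Now let $\lambda_*<\lambda<\lambda_\infty$, and write $R=R_{\ep_n}$. Fix a smooth bounded non-decreasing function $\Psi$ which vanishes near $0$ and has a small slope. We choose it so that $H(y,\Psi_y)\ge\lambda$ on some interval $(0,y_1]$, and $d:=\Psi(y_1)>0$. Put $\Phi_n=R^2\Psi(E/R^2)$.

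Since $A_\ep(t)\le\lambda_*t/2+R^\vartheta I(\lambda_*/2)$, we have $t_n\le C_0R^2$. Choose $\delta>0$ such that $3\delta C_0\le d$ and $\lambda_*+2\delta<\min\{\lambda,(1+\eta)\lambda_*\}$. Pick $k$ and $\zeta_0\in\Sigma_k$ with $\re\zeta_0\le\lambda_*+\delta$, and let $\phi$ be an eigenfunction. Pick $f_0\in C_c^\infty$ with $\int f_0\phi\,dv\ne0$. If $k=0$, we can also require $\PP f_0=0$, because $\phi\notin\ker$. By Lemma \ref{landau}, there is a circle $\mathcal Z$ centred at $\zeta_0$, of radius at most $\delta$, which avoids $\Sigma_k$.

Suppose that the $\limsup$ is zero. The entire function $h_n(\zeta)=\int_0^{t_n}e^{\zeta t}e^{-t\cT_k}f_0\,dt$ satisfies, on and inside $\mathcal Z$,
\[
(\cT_k-\zeta)h_n=f_0-e^{\zeta t_n}e^{-t_n\cT_k}f_0=f_0+o(1)\quad\text{in }L^2 .
\]
By concavity, $A_{\ep_n}(t)\ge(1-o(1))\lambda_*t$ on $[0,t_n]$. The upper bound of Theorem \ref{opt}(1) then gives $\|e^{-t\cT_k}f_0\|\le Ce^{-(\lambda_*-\delta)t}$ on this interval. Hence $\|h_n\|\le Ce^{3\delta t_n}\le Ce^{dR^2}$ on $\mathcal Z$.

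Proposition \ref{agmon} now bounds $\|e^{-\Phi_n}h_n(\zeta)\|_D$ on $\mathcal Z$, uniformly in $n$. By the maximum principle, the same bound holds at $\zeta_0$. Lemma \ref{compact} and \eqref{res} give a limit $g\in D_0$ with $(\cT_k^L-\zeta_0)g=f_0$. The operator $\cT_k^L$ is symmetric for the bilinear pairing $\int fg\,dv$. Pairing with $\phi$, after truncation in $v$, therefore gives $\int f_0\phi\,dv=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}(1) and (2)]
The upper bounds were proved in Section \ref{S4}. Let $w$ be exponential, and suppose that the lower bound fails. Then $\cN_{\ep_n}(t_n)e^{(1+\eta)A_{\ep_n}(t_n)}\to0$ for some $\ep_n\to0$ and $t_n\ge0$. After passing to a subsequence, one of two cases occurs.
\begin{itemize}
\item $A_{\ep_n}(t_n)\ge(1-o(1))\lambda_*t_n$. This contradicts Lemma \ref{explow}, applied with $\eta/2$.
\item $t_n>0$ and $A_{\ep_n}(t_n)\le\bar\lambda t_n$ for some $\bar\lambda<\lambda_*$. Then the infimum in \eqref{A} is attained at some $\lambda_n\le\bar\lambda$. By \eqref{NM} and Theorem \ref{spec}, $\cN_{\ep_n}(t_n)\ge e^{-(1+o(1))A_{\ep_n}(t_n)}$, again a contradiction.
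\end{itemize}

Let $w$ be polynomial. Taking $\lambda=\lambda_*/(2+2t)$ in \eqref{NM} gives $\cN_\ep\gtrsim\Theta$. For $t\ge R_\ep$ we have $\Theta\gtrsim e^{-\lambda_*t}$, since $\ep^{2s-2}=R_\ep^a$. For $t\le R_\ep$, the rate of a Gaussian weight is $(1-o(1))\lambda_*t$. So Lemma \ref{explow} gives $\cN_\ep\gtrsim e^{-(1+\eta)\lambda_*t}$ there, by the same argument by contradiction. This proves (1).

For (2), let $f_0$ be real, bounded and compactly supported in $v$, with finitely many Fourier modes and $\PP\hat f_0(0)=0$. For small $\delta$ the datum $\delta f_0$ satisfies the hypotheses of Theorem \ref{main}. Its solution is $\delta$ times the linearized solution, plus $O(\delta^2)$. Let $\delta\to0$ and use the density of such data. Passing to complex data costs a factor $2$.
\end{proof}

\subsection{Individual solutions}
\begin{proof}[Proof of Theorem \ref{opt}(3)]
On the set of times considered, $A_\ep(t)=\lambda t+R_\ep^\vartheta I(\lambda)$ for some $\lambda\le\bar\lambda$. In particular $A_\ep(t)\to\infty$. In view of \eqref{up}, only a lower bound for the solution is needed.

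Put $\Lambda=R_\ep^2Y(\lambda,0)$, so that $R_\ep^\vartheta I(\lambda)=q(2\Lambda)^{\vartheta/2}$. Comparing $\lambda$ with $\lambda/2$ in \eqref{A} and using \eqref{reg}, we find
\[
\lambda t\le2R_\ep^\vartheta I(\lambda/2)\lesssim\Lambda^{\vartheta/2}=o(\Lambda).
\]
Let $\mathsf b(t')=\wn{\br v^6f(t')}$. Interpolate between \eqref{up} and \eqref{prop}, and note that $A_\ep(t')\gtrsim\min\{t',t'^{\vartheta/(\vartheta+a)}\}$. This shows that $\mathsf b$ is bounded and integrable, uniformly in $\ep$.

Let $G=\mu^{1/2}+f\ge0$. The adjoint of $\Gamma(g,\cdot)$ is
\[
\Gamma_g^*\psi=\int B^\ep g_*\big((\mu_*')^{1/2}\psi'-\mu_*^{1/2}\psi\big)d\sigma dv_* .
\]
Fix $\chi\in C_c^\infty(1,1+\delta)$ with $0\le\chi\le1$ and $\chi=1$ on some interval, and write $\chi_\Lambda=\chi(E/\Lambda)$. For a constant $r\in[0,1]$,
\[
\Gamma_G^*(\chi_\Lambda-r)=(\chi_\Lambda-r)(-U_0+\Gamma_f^*1)+\int B^\ep G_*(\mu_*')^{1/2}(\chi_\Lambda'-\chi_\Lambda)\,d\sigma dv_* .
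\]
On the support of $\chi_\Lambda$ we have $U_0\le(1+o(1))\lambda$ and $\nu\lesssim\lambda$. By \eqref{taylor}, $|\Gamma_f^*1|\lesssim\lambda\mathsf b$ there. As a function of $z$, the expression $(\mu_*')^{1/2}(\chi_\Lambda'-\chi_\Lambda)$ has $C^2$ norm $O(\br{v_*}^2/\Lambda)$. So, by \eqref{taylor} again, the last integral is at most $C_1\lambda/\Lambda$ in modulus.

Put $r(t')=\frac12-C_1\lambda t'/\Lambda$, which is non-negative on $[0,t]$ for small $\ep$. Let $\psi=(\chi_\Lambda-r(t'))_+$. Since $G\ge0$, we have $\Gamma_G^*\psi\ge\one_{\psi>0}\Gamma_G^*(\chi_\Lambda-r)$. As before, this is pointwise for $\tau\ge\tau_0$, and Proposition \ref{tri} allows us to let $\tau_0\to0$. Also $\partial_{t'}\psi=C_1\lambda\Lambda^{-1}\one_{\psi>0}$. Testing $\partial_tG+v\cdot\nabla_xG=\Gamma(G,G)$ with $\psi$ therefore gives
\[
\frac d{dt'}\iint G\psi\,dxdv\ge-\lambda\big(1+o(1)+C\mathsf b\big)\iint G\psi\,dxdv .
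\]
By the hypothesis on $f_0$, at time $t$ we obtain
\[
\iint G\psi\,dxdv\ge c\exp\Big(-(1+o(1))\lambda t-(q+o(1))\big(2(1+\delta)\Lambda\big)^{\vartheta/2}\Big).
\]
The left side is at most $C\Lambda^{3/4}\wn{f(t)}+Ce^{-\Lambda/4}$. The term $e^{-\Lambda/4}$ is negligible, because $A_\ep(t)=o(\Lambda)$. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\section{Appendix}
We collect the properties of $H_m$ used above. Here either $m=\infty$, or $\gamma=-2$ and $m<\infty$.

We have $H_m(y,p)=(2y)^{\gamma/2}\mathcal K((1-4p^2)y)$, where $\mathcal K$ is increasing and concave, and $\mathcal K(0)=0$. Hence $H_m$ is concave in $p$ and strictly decreasing in $|p|$. It also satisfies $H_m(y,p)\ge(1-4p^2)H_m(y,0)$.

As a function of $y$, $H_m$ is strictly decreasing and strictly convex, and it tends to $0$ at infinity. For $m=\infty$ it is a negative power of $y$. For $\gamma=-2$ the claim follows from $(1-e^{-cy})/y=\int_0^ce^{-ry}dr$, which also gives $H_m(0+,0)=\frac\pi2m^{2-2s}$. In particular $H(0+,0)=\lambda_\infty$.

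Consequently $Y(\cdot,p)$ is continuous and convex, and it is strictly convex and strictly decreasing where it is positive. Also $Y(\lambda,\cdot)$ is non-increasing on $[0,1/2)$. By Fubini's theorem, for $\bar p=(1-\eta)\min\{2q,1/2\}$ and $\vartheta=2$,
\begin{equation}\label{fub}
\int_0^\infty\min\{\bar p,\mathsf p(y,\lambda)\}\,dy=\int_0^{\bar p}Y(\lambda,p)\,dp\ge(1-\eta)I(\lambda).
\end{equation}

A change of variable gives, for all $m$, the scaling law
\begin{equation}\label{scal}
H_m(\lambda^{-2/a}y,p)=\lambda\,H_{m\lambda^{-1/a}}(y,p).
\end{equation}
The function $H_m$ depends continuously on $m\in(0,\infty]$, and so do its inverse in $y$ and the corresponding $I$. Fix $\bar\lambda<\lambda_\infty$. For $0<\lambda\le\bar\lambda$, the rescaled functions in \eqref{scal} belong to a compact family, and their values at $(0+,0)$ are at least $\lambda_\infty/\bar\lambda>1$. Hence, uniformly for $0<\lambda\le\bar\lambda$,
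\begin{equation}\label{reg}
Y(\lambda,0)\sim\lambda^{-2/a},\qquad I(\lambda)\sim\lambda^{-\vartheta/a},\qquad\lim_{r\to1}\frac{I(r\lambda)}{I(\lambda)}=1 .
\end{equation}

\end{document}
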